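\documentclass[preprint,aps,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Thouless conductance formula for any number of channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean absolute level curvature of a disordered ring is known exactly for one channel and asymptotically in a good metal. We calculate this Thouless conductance, $G=\pi\langle|E''|\rangle/\Delta$, in closed form for every number of channels and every length in the standard random matrix model of a wire. For an arbitrary sample closed through a chaotic junction we also express $G$ exactly through the transmission eigenvalues, and we prove $\max(g,2\sqrt g/\pi)\le G\le\sqrt{g^2+g}$, where $g$ is the Landauer conductance. Thus the square root law of 1D extends to many channels when $g\lesssim1$, and the linear law of Thouless is never in error by more than $1/2$. The last statement also holds on average for a thick wire without the junction.
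\end{abstract}
\pacs{72.10.-d, 72.15.Rn, 73.23.Ra}
\maketitle

There are two ways to assign a conductance to a coherent sample. Landauer opens the sample to reservoirs and obtains $g=\sum_{j=1}^NT_j$, the sum of the transmission eigenvalues of its $N$ channels [1]. Thouless closes it into a ring and asks how the levels $E_n(\phi)$ respond to a twist $\phi$ of the boundary condition [2]. The usual measure of this response is
\begin{equation}
G=\pi\frac{\langle|E''|\rangle}{\Delta}
=\pi\Big\langle\sum_n|E_n''(0)|\,\delta(E-E_n(0))\Big\rangle ,\tag{1}
\end{equation}
where $\Delta$ is the mean level spacing and primes on energies and phases denote $\partial/\partial\phi$. The proposal that $G$ and $g$ are the same quantity underlies the scaling theory of localization. Anderson and Lee found that it fails for a single chain [3]. Singha Deo [4] expanded both the curvature and the periodic to antiperiodic shift $E_c$ of a chain to all orders in $\sqrt g$, and argued that the square root should persist in higher dimensions. In the normalization (1), the curvature series of ref.~[4] amounts to $G=\sqrt{g/(1-g)}$.

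Later work has stayed close to two limits. For $N=1$ the disorder average of the curvature is known at all lengths [5,6], and Bruneau, Jak\v si\'c, Last and Pillet have related band widths to Landauer currents rigorously [7]. For $g\gg1$, following ref.~[8], Fyodorov and Sommers derived $G\simeq\langle g\rangle$ from the zero dimensional $\sigma$ model [9]. Perturbative and instanton corrections to the curvature distribution are known in the same limit [10]. Between these limits the relation has been studied numerically [11,12]. The mean Landauer conductance of a thick wire has long been known at all lengths [13], but we know of no such result for $G$ with $N>1$.

We obtain this result below, in eqn.~(13), for every $N$ in the Dorokhov--Mello--Pereyra--Kumar (DMPK) model [14,15]. The idea is that $G$ counts eigenvalues of the transfer matrix at a single energy, and that the count reduces to polynomial averages with two channels fewer. We then derive a formula for an individual sample, eqn.~(19), and from it the bounds (20) and (22) between $G$ and $g$. Finally we bound $E_c$ in eqn.~(24). Throughout, the electrons are spinless and time reversal symmetry holds at $\phi=0$.

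We first say how the ring is closed. In 1D one takes the phase acquired around the ring to be uniform. For $N$ channels we use two versions of this assumption. A \emph{mixer} is a reflectionless element whose transmission matrix is Haar distributed in $U(N)$. It leaves the $T_j$ and the DMPK ensemble unchanged. A \emph{junction} is a chaotic cavity whose $2N\times2N$ scattering matrix is drawn from the circular orthogonal ensemble (COE). Both are independent of the sample and of the energy. The scattering matrix of the sample is assumed analytic in $E$, with positive delay times.

In either case the distribution of the closing element is unchanged by an overall phase $e^{i\theta}$, so we may insert such a phase and average over it. The levels solve $\theta_m(E,\phi)+\theta=0$ mod $2\pi$, where $\theta_1,\dots,\theta_{2N}$ are the eigenphases of the product of the two scattering matrices. At a given energy these are almost surely distinct at $\phi=0$, and hence even in $\phi$. Therefore $E_n''=-\theta_m''/\partial_E\theta_m$. Along each branch $|d\theta|=\partial_E\theta_m\,dE$, so the energy derivative cancels in the average over $\theta$, and
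\begin{equation}
G=\frac12\Big\langle\sum_{m=1}^{2N}|\theta_m''(E,0)|\Big\rangle .\tag{2}
\end{equation}
Only the statistics at the energy $E$ enter. For $N=1$ this cancellation appears in ref.~[6].

We begin with the mixer. In a real basis the transfer matrix $M$ belongs to $Sp(2N,\mathbb R)$, that is $M^TJM=J$ with $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Mixers are the orthogonal symplectic matrices $k\in U(N)$, the overall phase is $e^{\theta J}$, and a level occurs when $e^{\theta J}M$ has the eigenvalue $e^{i\phi}$. Write the eigenvalues of $M$ as $z_j^{\pm1}$ and put
\[
c_j=z_j+z_j^{-1},\qquad p(w)=\prod_{j=1}^N(w-c_j),\qquad\det(z-M)=z^Np(z+z^{-1}).
\]
We consider ensembles that have a smooth density and are isotropic, meaning invariant under $M\to k_1Mk_2$.

Let $e$ be the first basis vector and $V$ the orthogonal complement of $e$ and $Je$. Since $U(N)$ is transitive on the unit sphere, in the basis $(e,V,Je)$ we can write
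\begin{equation}
M=k\begin{pmatrix}e^x&u^T&b\\0&\tilde M&v\\0&0&e^{-x}\end{pmatrix},
\qquad x=\ln|Me|.\tag{3}
\end{equation}
Here $\tilde M\in Sp(2N-2,\mathbb R)$ is fixed up to a left factor in $U(N-1)$, which we take Haar distributed. Then $\tilde M$ is an isotropic transfer matrix with $N-1$ channels.

Let $\gamma\ge0$ be a continuous even function with $\int\gamma e^{Nx}dx<\infty$. We say that the ensemble has \emph{weight} $\gamma$ if $x$ and $\tilde M$ are independent, $\tilde M$ again has weight $\gamma$, and $x$ has the density
\begin{equation}
\rho_N(x)=\frac{\gamma(x)e^{Nx}}{\hat\gamma_N},\qquad
\hat\gamma_r=\int_{-\infty}^\infty\gamma(x)e^{rx}dx.\tag{4}
\end{equation}
The recursion ends at $N=0$, where $p=1$. We write $\langle\cdot\rangle_n$ for the average over the $n$ channel member of this family. These are symplectic analogues of the P\'olya ensembles of complex matrices [16]. When two independent isotropic matrices are multiplied, the inner factor $k$ can be absorbed. The variables $x$ then add and the matrices $\tilde M$ multiply, so the weights convolve.

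The DMPK ensemble is of this kind. Let $L$ be the length, $\ell$ the mean free path, $\xi=(N+1)\ell$ the localization length, and $T_j=1/\cosh^2a_j$. The $a_j$ start at zero and diffuse for a time $\tau=L/2\xi$ with the generator
\begin{equation}
\mathcal L_N=\sum_j\frac1D\frac{\partial}{\partial a_j}D\frac{\partial}{\partial a_j},\qquad
D=\prod_{i<j}|\sinh^2a_i-\sinh^2a_j|\prod_j\sinh2a_j .\tag{5}
\end{equation}
This is the radial part of the Laplacian on $Sp(2N,\mathbb R)/U(N)$ [17], which we also call $\mathcal L_N$. We use Siegel's coordinates $Z=X+iY$, with $X$ and $Y>0$ real symmetric:
\begin{equation}
M^TM=\begin{pmatrix}Y^{-1}&-Y^{-1}X\\-XY^{-1}&Y+XY^{-1}X\end{pmatrix},\qquad
Z=\begin{pmatrix}Z_{11}&\zeta^T\\ \zeta&\tilde Z\end{pmatrix}.\tag{6}
\end{equation}
The metric is $\frac14\mathrm{tr}\,(Y^{-1}dZ\,Y^{-1}d\bar Z)$ and the volume is $d\Omega_N\propto dX\,dY/(\det Y)^{N+1}$. The block $\tilde Z$ represents $\tilde M$, and $y\equiv\det Y/\det\tilde Y=e^{-2x}$.

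The map $Z\to(x,\tilde Z)$ is the quotient by a group of isometries, namely the triangular matrices in (3) with unit diagonal blocks. The quotient metric is $dx^2$ plus the metric of $\tilde Z$. The volume is $e^{2Nx}dx\,d\Omega_{N-1}$ times the Haar measure of this group. Hence on functions of $x$ and $\tilde Z$ we have $\mathcal L_N=\partial_x^2+2N\partial_x+\mathcal L_{N-1}$ [18]. So $\tilde M$ diffuses in the same way with one channel fewer, and $x$ is an independent Gaussian of mean $2N\tau$ and variance $2\tau$. The weight is
\begin{equation}
\gamma_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau},\qquad\hat\gamma_r=e^{r^2\tau}.\tag{7}
\end{equation}

We now evaluate (2) for any weight by the Kac--Rice formula. It states that the mean of a sum over the zeros of a random map $\Psi$ is the integral, over the domain, of the density of $\Psi$ at zero times the conditional mean of the summand multiplied by the absolute Jacobian. Here it follows from the coarea formula, because $M$ has a smooth density and $M\to M\psi$ is a submersion for $\psi\ne0$.

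Take $\Psi(\theta,\psi)=e^{\theta J}M\psi-\psi$ with $\psi$ on the unit sphere of $\mathbb R^{2N}$. Each eigenphase gives two zeros $\pm\psi$. The density of $\Psi$ at zero is $\rho_N(0)$ divided by the area of the sphere. By isotropy we may set $\theta=0$ and $\psi=e$, and the conditioned $M$ is then the triangular matrix in (3) with $x=0$. The derivative of $\Psi$ is $Je$ in the $\theta$ direction and $M-1$ along the sphere. Its absolute determinant is
\[
|\beta\det(\tilde M-1)|,\qquad\beta=b-u^T(\tilde M-1)^{-1}v .
\]

The same number $\beta$ fixes the curvature. The vector $f=Je-(\tilde M-1)^{-1}v$ satisfies $(M-1)f=\beta e$. Let $\Pi$ be the spectral projector on the plane of $e$ and $f$, and let $c(\theta)$ be the root of $p$ near $2$ for the matrix $e^{\theta J}M$. First order perturbation theory gives $\partial_\theta c=\mathrm{tr}(JM\Pi)$. The projector $\Pi$ is orthogonal for the symplectic form, so $\mathrm{tr}(J\Pi)=0$ and $M\Pi=\Pi+\beta e(Je)^T$. Thus $\partial_\theta c=\beta$, and the condition $c(\theta)=2\cos\phi$ gives $|\theta''|=2/|\beta|$. The factor $\beta$ cancels against the Jacobian. We find $2\langle\sum_m|\theta_m''|\rangle=4\pi\rho_N(0)\langle|\det(\tilde M-1)|\rangle$, or
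\begin{equation}
G=\frac{\pi\gamma(0)}{\hat\gamma_N}\,\langle|p(2)|\rangle_{N-1}.\tag{8}
\end{equation}

The remaining obstacle is the absolute value. To remove it we count real eigenvalues, as Edelman, Kostlan and Shub did for Gaussian matrices [19]. For $n$ channels take $\Psi(x,\psi)=e^{-x}M\psi-\psi$ with $x>0$. Its density at zero is $\rho_n(x)$ divided by the area of the sphere. By (3) its absolute Jacobian is
\[
(1-e^{-2x})\,|\det(1-e^{-x}\tilde M)|=2e^{-nx}\sinh x\,|\tilde p(2\cosh x)|,
\]
where $\tilde p(w)=p(w)/(w-c)$ is the polynomial of $\tilde M$ and $c=2\cosh x$. Again each eigenvalue gives two zeros. For a sum over the real roots $c>2$ of $p$ we therefore have
\begin{equation}
\Big\langle\sum_{c>2}F(c,\tilde p)\Big\rangle_n
=\frac1{\hat\gamma_n}\int_0^\infty dx\,\gamma(x)\sinh x\,
\big\langle|p(c)|\,F(c,p)\big\rangle_{n-1}.\tag{9}
\end{equation}

The roots of $p$ are almost surely simple, and $p(w)>0$ for large $w$. Counting sign changes gives $\mathrm{sgn}\,p(2)=1-2\sum_{c>2}\mathrm{sgn}\,\tilde p(c)$. We multiply this by $p(2)=(2-c)\tilde p(2)$ and use (9). The sign combines with the absolute value in (9), leaving
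\begin{equation}
\langle|p(2)|\rangle_n=\langle p(2)\rangle_n+\frac2{\hat\gamma_n}\int_0^\infty dx\,\gamma(x)\sinh x\,(c-2)\,\langle p(c)p(2)\rangle_{n-1}.\tag{10}
\end{equation}

Only polynomial averages remain. We expand them in characters, as is done for compact groups [20]. Let $s_r(2\cosh x)=\sinh rx/\sinh x$, a monic polynomial of degree $r-1$ with $s_r(2)=r$. By Weyl's formula the character of $Sp(2m)$ with highest weight $0\le\mu_1\le\dots\le\mu_m$ is
\[
\chi_\mu=\det[s_{\mu_i+i}(c_j)]\big/\det[s_i(c_j)].
\]
Averaging over $k_1,k_2$ projects the representation on its $U(m)$ invariant vectors. By the Cartan--Helgason theorem [18] these form a line if all $\mu_i$ are even, and there are none otherwise. In the latter case $\langle\chi_\mu\rangle=0$. In the former, Harish-Chandra's integral for the spherical function [18] gives
\[
\langle\chi_\mu\rangle_m=\Big\langle\exp\sum_i\mu_ix_i\Big\rangle=\prod_{i=1}^m\frac{\hat\gamma_{\mu_i+i}}{\hat\gamma_i},
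\]
where $x_m,x_{m-1},\dots,x_1$ are the independent variables produced by iterating (3). We shall need this for $m=N-2$ and $\mu_i\le2$. These averages converge absolutely, since each $|\chi_\mu|$ is at most a constant times the positive spherical function of $(2,\dots,2)$.

Now $(w_1-w_2)p(w_1)p(w_2)$ is the Vandermonde determinant of $w_1,w_2,c_1,\dots,c_m$ divided by that of $c_1,\dots,c_m$. We write the numerator with rows $s_{m+2},\dots,s_1$ and expand along the two columns $w_1,w_2$. Removing the rows $r<r'$ leaves a character in which exactly $r'-r-1$ of the $\mu_i$ equal $1$ and the others equal $0$ or $2$. Only $r'=r+1$ survives the average, and it comes with a plus sign:
\begin{equation}
(w_1-w_2)\langle p(w_1)p(w_2)\rangle_m=\sum_{r=1}^{m+1}
\frac{\hat\gamma_{m+1}\hat\gamma_{m+2}}{\hat\gamma_r\hat\gamma_{r+1}}
\big[s_{r+1}(w_1)s_r(w_2)-s_r(w_1)s_{r+1}(w_2)\big].\tag{11}
\end{equation}
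In the same expansion with one column only the trivial character survives, so $\langle p(w)\rangle_n=s_{n+1}(w)$.

Put $\epsilon_r=(2/\hat\gamma_r)\int_0^\infty\gamma(x)\sinh rx\,dx$ for $0\le r\le N$. Equations (8), (10) and (11) give
\[
\frac{G}{\pi\gamma(0)}=\frac N{\hat\gamma_N}+\sum_{r=1}^{N-1}\Big[\frac{r\,\epsilon_{r+1}}{\hat\gamma_r}-\frac{(r+1)\,\epsilon_r}{\hat\gamma_{r+1}}\Big].
\]
With the convention $\epsilon_{N+1}=1$ this is
\begin{equation}
G=\pi\gamma(0)\sum_{r=1}^N\frac r{\hat\gamma_r}\,(\epsilon_{r+1}-\epsilon_{r-1}).\tag{12}
\end{equation}
For the weight (7) we have $\epsilon_r=\mathrm{erf}(r\sqrt\tau)$ when $r\le N$. Hence the Thouless conductance of a DMPK ring with $N$ channels and $\tau=L/2\xi$ is
\begin{equation}
\boxed{\,G_N=\sum_{r=1}^{N-1}r\,e^{-r^2\tau}\int_{r-1}^{r+1}e^{-u^2\tau}du
+N e^{-N^2\tau}\int_{N-1}^\infty e^{-u^2\tau}du\,}\tag{13}
\end{equation}
This is exact for all $N\ge1$ and $L>0$, so it covers the ballistic, diffusive and localized regimes. For $N=1$ it reduces to $\frac12\sqrt{\pi/\tau}\,e^{-\tau}$, the case solved in refs.~[5,6].

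Thick wires are described by a single function of $L/\xi$:
\begin{equation}
G_\infty=\sum_{r=1}^\infty r\,e^{-r^2\tau}\int_{r-1}^{r+1}e^{-u^2\tau}du,\qquad
|G_N-G_\infty|\le\frac3{2\tau}e^{-2N^2\tau}.\tag{14}
\end{equation}
The bound holds because the part $u>N+1$ of the last term of (13) and the terms $r>N$ of (14) are both positive, and each of the two is at most $e^{-N^2\tau}\int_N^\infty3u\,e^{-u^2\tau}du$.

For small $\tau$ we apply the Euler--Maclaurin formula to the summand $h(r)$ of (14). We have $h(0)=0$ and $\partial_rh(0)=2+O(\tau)$. Rescaling $r$ by $\sqrt\tau$ shows that $\int_0^\infty|\partial_r^4h|\,dr=O(\tau)$. Also
\[
\int_0^\infty h\,dr=\int_{-1}^1dv\,e^{-v^2\tau}\int_0^\infty r\,e^{-2r^2\tau}\cosh(2vr\tau)\,dr=\frac1{2\tau}+O(\tau).
\]
For large $\tau$ the term $r=1$ of (13) dominates, for every $N$. The two limits are
\begin{align}
G_\infty&=\frac\xi L-\frac16+O(L/\xi),&&L\ll\xi,\tag{15}\\
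G_N&=\sqrt{\frac{\pi\xi}{2L}}\;e^{-L/2\xi}+O(e^{-5L/2\xi}),&&L\gg\xi.\tag{16}
\end{align}

These may be compared with the known Landauer conductance of a thick wire [13,15]. In the metal $\langle g\rangle=\xi/L-1/3+\dots$, so the leading terms agree and the weak localization correction to $G$ is half as large. In the insulator $\langle g\rangle\propto(\xi/L)^{3/2}e^{-L/2\xi}$. There $G$ is proportional to $(L/\xi)\langle g\rangle$, which is neither $\langle g\rangle$ nor $\sqrt{\langle g\rangle}$.

If instead $N\to\infty$ at fixed $L/\ell$, eqns.~(14) and (15) give $G_N/N\to\ell/L$, while $\langle g\rangle/N\to(1+L/\ell)^{-1}$ [15]. Thus $G_N\simeq\langle g\rangle/(1-\langle g\rangle/N)$. This derives, in the DMPK model, the numerical finding of Braun \emph{et al.} [11] that curvatures measure the conductance with the contact resistance removed.

We next ask for a relation that holds sample by sample, as the 1D formula does. Take any fixed sample, of any shape or dimension, with $N$ channels at each end, and close it through a junction with scattering matrix $C$. Put $T_j=\sin^2\alpha_j$ with $0\le\alpha_j\le\pi/2$, and let Pauli matrices act on the index that labels the two ends. The polar decomposition [15] of the sample can be written $S=O\,e^{i\alpha\sigma_x}O^T$, where $\alpha=\mathrm{diag}(\alpha_j)$ and the unitary $O$ commutes with $\sigma_z$. The twist replaces $S$ by $e^{i\phi\sigma_z/2}Se^{-i\phi\sigma_z/2}$.

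The product of $C$ with this matrix is similar to $U\,W(\phi)$. Here $U=e^{i\alpha\sigma_x/2}O^TCO\,e^{i\alpha\sigma_x/2}$ is again a COE matrix and, with $T=\mathrm{diag}(T_j)$,
\begin{equation}
W(\phi)=1-i\sqrt T\sigma_y\sin\phi-(1-\cos\phi)\big(T+i\sqrt{T(1-T)}\,\sigma_x\big).\tag{17}
\end{equation}
To second order $W=\exp(i\phi A+i\phi^2B/2)$, with $A=-\sqrt T\sigma_y$ and $B=-\sqrt{T(1-T)}\,\sigma_x$. The eigenvectors $\psi_m$ of $U$ form a Haar orthogonal matrix, independent of the eigenphases. We label them in random order. Second order perturbation theory gives
\begin{equation}
\theta_1''=\psi_1^TB\psi_1+\sum_{m>1}|\psi_m^TA\psi_1|^2\cot\frac{\theta_1-\theta_m}2
=\psi_1^TB\psi_1+(\psi_1^TA^2\psi_1)\,\eta .\tag{18}
\end{equation}
Since $iA\psi_1$ is real and orthogonal to $\psi_1$, we have $\eta=\sum_{m>1}o_m^2h_m$. Here $h_m$ are the cotangents, and $o$ is a uniform unit vector independent of them and of $\psi_1$.

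In terms of the $n=2N-1$ variables $h_m$, the COE density $\prod|e^{i\theta_m}-e^{i\theta_{m'}}|$ becomes $\prod|h_m-h_{m'}|\prod(1+h_m^2)^{-(n+2)/2}$. So $\eta$ is distributed as a diagonal entry of a real symmetric $n\times n$ matrix $H$ with density $|\det(H+i)|^{-(n+2)}$.

Following Hua [21], we split off one diagonal entry $H_{11}$ and the rest $\zeta$ of its column:
\[
\det(H+i)=\det(\tilde H+i)\,\big[H_{11}+i-\zeta^T(\tilde H+i)^{-1}\zeta\big].
\]
Up to constants, the integral over $H_{11}$ gives the factor $[1+\zeta^T(1+\tilde H^2)^{-1}\zeta]^{-(n+1)}$, whose integral over $\zeta$ is $|\det(\tilde H+i)|$. The density keeps its form, with $n$ lowered by one. At $n=1$ we find that $\eta$ has the density $\frac12(1+\eta^2)^{-3/2}$, the law of Zakrzewski and Delande [22,9]. For this density $\langle|b+a\eta|\rangle=\sqrt{a^2+b^2}$.

By (2), $G=N\langle|\theta_1''|\rangle$. After the average over $\eta$ the expression is homogeneous of degree two in $\psi_1$. We may therefore replace $\psi_1$ by a vector of $2N$ independent standard Gaussians $u_j,v_j$ and divide by $2N$. The result is
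\begin{equation}
\boxed{\begin{gathered}G=\Big\langle\sqrt{Q_1^2+Q_2^2}\Big\rangle_{u,v},\\
Q_1=\frac12\sum_jT_j(u_j^2+v_j^2),\qquad Q_2=\sum_j\sqrt{T_j(1-T_j)}\,u_jv_j .\end{gathered}}\tag{19}
\end{equation}
The mean of $Q_1$ is $g$, and the variance of $Q_2$ is the shot noise power $P=\sum_jT_j(1-T_j)$.

Since $\langle Q_1^2+Q_2^2\rangle=g^2+g$, the Schwarz inequality bounds $G$ from above. Convexity gives $G^2\ge g^2+\langle|Q_2|\rangle^2$. For $P>0$ put $\kappa_j=T_j(1-T_j)/P$. Averaging over $v$ first and using the concavity of the square root, we get
\[
\langle|Q_2|\rangle=\sqrt{2P/\pi}\,\Big\langle\big(\textstyle\sum_j\kappa_ju_j^2\big)^{1/2}\Big\rangle
\ge\sqrt{2P/\pi}\,\textstyle\sum_j\kappa_j\langle|u_j|\rangle=\dfrac2\pi\sqrt P .
\]
As $P\ge\max(0,g-g^2)$, every sample satisfies
\begin{equation}
\max\Big(g,\frac2\pi\sqrt g\Big)\le\sqrt{g^2+\frac{4P}{\pi^2}}\le G\le\sqrt{g^2+g}<g+\frac12 .\tag{20}
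\end{equation}
The bound $g$ is attained when every $T_j$ is $0$ or $1$. The constant $2/\pi$ is approached by a single weakly transmitting channel.

Equation (19) shows where the two scalings come from. The sum over other levels in (18), which Thouless compared with the Kubo formula, gives $Q_1$ and is of order $g$. The diagonal term gives $Q_2$ and is of order $\sqrt P$. It dominates in an insulator, where $P\simeq g$, and is a small correction in a metal.

The bounds carry over to a thick wire without a junction, because the junction itself has a weight. Its transfer matrix is isotropic, and its transmission eigenvalues have the density $\prod|T_i-T_j|\prod T_j^{-1/2}$ [15]. Dividing by the radial volume $D\,da$ of (5), we find the density
\[
\Big(\prod_jT_j\Big)^{s}\propto\Big(\frac{\det Y}{|\det(Z+i)|^2}\Big)^{s},\qquad s=N+\frac12,
\]
relative to $d\Omega_N$. As before, $\det(Z+i)$ equals $\det(\tilde Z+i)$ times $Z_{11}+i-\zeta^T(\tilde Z+i)^{-1}\zeta$. The imaginary part of this last factor is $1+y+q(\zeta)$, where $q$ is a positive quadratic form in $2N-2$ real variables that depends only on $\tilde Z$.

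Integration over $X_{11}$ and $\zeta$ produces the factor $(1+y)^{N-2s}(\det q)^{-1/2}$. Hence $x$ is independent of $\tilde Z$, with density proportional to $e^{Nx}(\cosh x)^{N-2s}$. By isotropy it suffices to find the density of $\tilde Z$ at $\tilde Z=i\,\mathrm{diag}(y_j)$, where $\det q=\prod y_j^{-1}(1+y_j)^{-2}$. It has the original form, with $N\to N-1$ and $s\to s-\frac12$. Since $N-2s$ is unchanged, the junction has the weight
\begin{equation}
\gamma_J(x)\propto(\cosh x)^{-(N+1)}.\tag{21}
\end{equation}

This gives a check of the two calculations against each other. For a junction closed on itself all $T_j=1$, and (19) gives $G=N$. Equation (12) must give the same. For $N=3$ and $\gamma=\cosh^{-4}x$, the values of $\hat\gamma_r$ are $\pi/2$, $8/3$, $5\pi/2$ and those of $\epsilon_r$ are $4/(3\pi)$, $3/4$, $44/(15\pi)$. Then (12) reads $\frac32+\frac65+\frac3{10}=3$, as required.

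Now close a DMPK wire through a junction. A COE matrix already contains a mixer, and definition (1) does not depend on where $\theta$ is inserted. So $G$ is given both by the DMPK average of (19) and by (12) with the weight $\gamma_\tau*\gamma_J$.

Normalize $\gamma_J$ to unit mass and let $N\to\infty$ at fixed $\tau$. Then $\gamma_J$ tends to a delta function, with convergence of every fixed exponential moment, so each term of (12) tends to the corresponding term of (14). Since $\gamma_J$ is even, $\hat\gamma_r\ge e^{r^2\tau}$, and we also have $0\le\epsilon_r\le1$. By dominated convergence the sum tends to $G_\infty$. We average (20) and use the concavity of $\sqrt{g^2+g}$. It follows that the thick wire conductance $\bar g$, meaning any limit point of $\langle g\rangle$, obeys
\begin{equation}
\bar g\le G_\infty\le\sqrt{\bar g^2+\bar g}<\bar g+\frac12\qquad\text{for all }L/\xi.\tag{22}
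\end{equation}

It remains to consider the shift $E_c$, the other energy scale of ref.~[4]. We do so for a fixed sample with a junction. Let $\nu(E)$ be the difference between the numbers of levels below $E$ at $\phi=\pi$ and at $\phi=0$. With the levels in ascending order, each contributes $|E_n(\pi)-E_n(0)|$ to $\int|\nu|\,dE$, so $E_c/\Delta=\langle|\nu|\rangle$.

The integer $\nu$ counts, with sign, the eigenphases of $UW(\phi)$ that cross zero. From (17), $\det W=1$ and $W(\pi)=e^{iK}$ with $K=-2\alpha\sigma_x$. The Fourier series of the integer part gives $\nu=\pi^{-1}\mathrm{Im}\sum_{n\ge1}d_n/n$, where $d_n=\mathrm{tr}(Ue^{iK})^n-\mathrm{tr}\,U^n$. Averaging over the overall phase of $U$, we get
\begin{equation}
\langle\nu^2\rangle=\frac1{2\pi^2}\sum_{n\ge1}\frac{\langle|d_n|^2\rangle}{n^2}.\tag{23}
\end{equation}

The matrix $U_t=e^{itK/2}Ue^{itK/2}$ is a COE matrix for every $t$, and $U_1$ is similar to $Ue^{iK}$. The COE form factor satisfies $\langle|\mathrm{tr}\,U^n|^2\rangle\le2\min(n,2N)$ [23]. Hence $\langle|d_n|^2\rangle\le8\min(n,2N)$.

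We also have $d_n=in\int_0^1\mathrm{tr}(KU_t^n)\,dt$. The $2N$ numbers $\psi_m^TK\psi_m$ sum to zero. Each has variance $\mathrm{tr}K^2/[2N(N+1)]$, and each pair has correlation coefficient $-1/(2N-1)$. It follows that $\langle|\mathrm{tr}(KU_t^n)|^2\rangle\le\mathrm{tr}K^2/N$. Since $\mathrm{tr}K^2=8\sum\alpha_j^2\le2\pi^2g$, the $n$th term of the sum in (23) is at most
\[
\min\big(2\pi^2g/N,\;8/n,\;16N/n^2\big).
\]
Comparing the first and third bounds with an integral gives $\langle\nu^2\rangle\le2\sqrt g$. For $g\ge1$ we split the sum at $n=2N/g$ and $n=2N$, and the three parts are at most $4\pi^2$, $8(1+\ln g)$ and $8$. As $\nu$ is an integer, $\langle|\nu|\rangle$ is bounded by both $\langle\nu^2\rangle$ and its square root. Thus
\begin{equation}
\frac{E_c}\Delta\le2\sqrt g\quad\text{for all }g,\qquad
\frac{E_c}\Delta\le\Big(3+\frac4{\pi^2}\ln g\Big)^{1/2}\quad\text{for }g\ge1.\tag{24}
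\end{equation}
In a metal the shift therefore grows more slowly than any power of $g$, as one expects from level repulsion. Related statistics of spectral shifts are studied in ref.~[24].

The square root law of refs.~[3,4] thus extends to the curvature of poor conductors with any number of channels. In a good conductor it fails for both the curvature and the shift, and the curvature follows the linear law instead. For a wire, eqn.~(13) gives the whole crossover. All these results use the randomization of the channels by the closing element. We have not proved them for a lattice model in two or three dimensions with plain periodic boundary conditions, and for $E_c$ we have only upper bounds.

\end{document}
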